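\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,cmll,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\plug}{\mathbin{::}}
\newcommand{\meas}[1]{\llbracket #1\rrbracket}
\newcommand{\sca}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\de}[1]{\mathfrak{#1}}
\newcommand{\cond}[1]{\mathbf{#1}}
\newcommand{\mic}{\mathfrak{m}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Fix}{\operatorname{Fix}}

\begin{document}

\begin{frontmatter}
\title{Graphings Unfolded: A Short Construction of Interaction Graphs Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Seiller showed that graphings, weighted in any monoid and realised in any microcosm, give geometry of interaction models of multiplicative-additive linear logic. We give a short and self-contained proof. A graphing is read as an ordinary graph on the points of the underlying space. Refining the graphing does not change this graph, so invariance under refinement needs no computation. Associativity and the trefoil property then both come from one bracketing of words. The argument works on any measure space. It also shows that the original measurement needs an invariance hypothesis, without which the trefoil property fails, and it provides non-degenerate models whether or not that hypothesis holds.
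\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Context}

\paragraph{Geometry of Interaction} In Girard's geometry of interaction (GoI) \cite{towards,goi5}, cut-elimination is modelled by an operation called \emph{execution}, and formulas are sets of objects closed under bi-orthogonality. In Seiller's Interaction Graphs \cite{goim,goia} the objects are weighted graphs. Execution computes alternating paths, and orthogonality comes from a \emph{measurement} of alternating cycles. A model of multiplicative-additive linear logic (MALL) is derived from two identities, the associativity of execution and the \emph{trefoil property}.

\paragraph{Graphings} Seiller extended this to \emph{graphings}, whose edges are measurable maps, first for measure-preserving maps of the real line \cite{phd} and then in general \cite{goig}. An edge can now be cut into pieces, and the constructions must be invariant under such \emph{refinements}. This is where most of the proof in \cite{goig} is spent. It uses carvings, choices of representatives of circuits, an axiomatic notion of circuit-quantifying map, and computations with push-forward measures that follow a cycle through a refinement. Later work interprets the two identities through zeta functions \cite{zeta} or cobordisms \cite{cob}, or takes them as axioms \cite{lps}. We know of no shorter proof of them for graphings.

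\paragraph{Borrowed ideas} Reading a graphing as a graph on points is customary in ergodic theory \cite{adams,gaboriau}, and Lemma~\ref{rotation} is a finite case of the mass-transport principle \cite{fm,al}. Comparing both bracketings of an execution with three-coloured paths is Seiller's argument for graphs \cite{goia}. Section~\ref{models} is a condensed form of the construction of Girard and Seiller \cite{goi5,goia}, to whom projects, behaviours, observational equivalence and their basic lemmas are due; see also \cite{hs,lps}. The exponential of the measurement, which we use there, appears in \cite{zeta}. Our contribution is to define the measurement on the points from the start, to isolate the invariance it requires, and to vary the wager so that additives remain non-degenerate for every microcosm.

\subsection{Outline}

The result is the following form of \cite[Theorem 1]{goig}. A map $m:\Omega\to[0,\infty]$ on a monoid is \emph{tracial} if $m(\omega\omega')=m(\omega'\omega)$. The other terms are defined below.

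\begin{theorem}\label{main}
Let $\Omega$ be a monoid and $\mic$ a microcosm on a measure space $(X,\mathcal B,\lambda)$. The $\Omega$-weighted graphings in $\mic$ give a family of GoI models of MALL, indexed by a tracial map $m$, an admissible measure $\nu$ and a parameter $\varepsilon\in\{0,1\}$. More precisely:
\begin{enumerate}[noitemsep]
\item execution is associative, the measurement has the trefoil property, and both are invariant under refinement and almost-everywhere equality;
\item conducts form a $\ast$-autonomous category, in which behaviours form a full subcategory closed under $\otimes$, $\multimap$ and negation, with finite products and coproducts;
\item admissible measures always exist, and if $\lambda\neq0$ the family contains non-degenerate models.
\end{enumerate}
\end{theorem}

The proof has three steps. Section~\ref{execution} treats execution and Section~\ref{circuits} the measurement. These two sections replace Sections 3, 4 and 5.1--5.3 of \cite{goig}. Section~\ref{models} builds the model. In \cite{goig} that step is taken from \cite{goia}; we include it so that the proof rests on no earlier result about Interaction Graphs.

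Our family differs from the original in one respect. In \cite{goig} the measurement is always computed with $\lambda$, whereas we use a measure with an invariance property. For measure-preserving microcosms on the spaces considered there, and for graphs, $\lambda$ has this property, and $\nu=\lambda$, $\varepsilon=0$ gives Seiller's models. Section~\ref{line} shows that the change is necessary: the formula computed with $\lambda$ has the trefoil property only when it already belongs to our family.

\section{Unfolding and Execution}\label{execution}

\subsection{Graphings and Their Arrows}

A \emph{microcosm} $\mic$ is a monoid of measurable maps $g:X\to X$ such that, for all $A\in\mathcal B$, the image $g(A)$ is measurable and is null exactly when $A$ is. The preimage of a null set $N$ is then null, since $g(g^{-1}(N))\subseteq N$. A set is \emph{negligible} if it is contained in a null set.

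\begin{definition}[Graphings]
A \emph{graphing} $F$ consists of a \emph{carrier} $V^F\in\mathcal B$ and a countable family of \emph{edges}. Each edge $e$ has a weight $\omega_e\in\Omega$, a source $S_e\in\mathcal B$ and a realiser $\phi_e\in\mic$, with $S_e\cup\phi_e(S_e)\subseteq V^F$.

An \emph{arrow} of $F$ is a pair $(x,e)$ with $x\in S_e$. It goes from $x$ to $\phi_e(x)$ and has weight $\omega_e$. The arrows form a graph on $V^F$, the \emph{unfolding} of $F$.
\end{definition}

Given a finite list of graphings, we treat their edges as distinct letters, each coloured by the member of the list it comes from. A non-empty word $u=e_1\dots e_n$ has length $|u|=n$, and we put
\[
\omega_u=\omega_{e_1}\cdots\omega_{e_n},\qquad
\phi_u=\phi_{e_n}\circ\dots\circ\phi_{e_1},\qquad
S_u=S_{e_1}\cap\bigcap_{i=2}^{n}\phi_{e_1\dots e_{i-1}}^{-1}(S_{e_i}).
\]
A \emph{path} is a sequence of consecutive arrows, that is, a pair $(x,u)$ with $x\in S_u$. A word or path is \emph{alternating} if consecutive letters have different colours. An alternating word is \emph{cyclic} if its first and last letters also have different colours. We write $\Fix(u)=\{x\in S_u\mid\phi_u(x)=x\}$.

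\begin{lemma}\label{avoid}
If $N$ is negligible, then for almost every $x$ no path starting at $x$ meets $N$.
\end{lemma}
\begin{proof}
The exceptions lie in $N\cup\bigcup_u\phi_u^{-1}(N)$, and there are countably many words.
\end{proof}

\subsection{Refinements}

\begin{definition}[Equivalence]
For graphings with the same carrier, we write $F\approx F'$ if, for almost every $x$, some bijection between the arrows of $F$ and of $F'$ leaving $x$ preserves targets and weights.
\end{definition}

A \emph{refinement} of $F$ replaces each edge $e$ by countably many edges of weight $\omega_e$, whose sources partition $S_e$ up to null sets and whose realisers agree with $\phi_e$ almost everywhere on these sources.\footnote{In \cite{goig} the targets of the pieces must also be almost disjoint. This is automatic for injective realisers. We do not require it in general, so that any edge can be cut along any measurable set.} At almost every point this only renames arrows. So does modifying, adding or deleting edges on null sets. Hence $\approx$ contains refinement and almost-everywhere equality.

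\begin{remark}\label{common}
Nothing more is identified when the sets $\{x\mid g(x)=h(x)\}$, for $g,h\in\mic$, are measurable. Indeed, let $F\approx F'$ and enumerate the edges of each. Call \emph{rank} of an arrow $(x,e)$ the number of earlier edges giving an arrow from $x$ with the same target and weight. For edges $e$ of $F$ and $f$ of $F'$ of equal weight, let $S_{e,f}$ be the measurable set of $x$ such that $(x,e)$ and $(x,f)$ are arrows with the same target and rank. The edges $(\omega_e,S_{e,f},\phi_e)$ form a common refinement.
\end{remark}

\begin{lemma}\label{match}
Let $F\approx F'$. For almost every $x$, the paths from $x$ in $(F,G)$ and in $(F',G)$ are in bijection, preserving the points visited, the colours, the weights, and the property of being a repetition of a shorter closed path.
\end{lemma}
\begin{proof}
Fix a bijection of outgoing arrows at each point outside a negligible set $N$. Apply Lemma~\ref{avoid} to $(F,F',G)$. For almost every $x$, any path from $x$ can then be translated arrow by arrow, in either direction.
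\end{proof}

\subsection{Execution}

\begin{definition}[Execution]
The graphing $F\plug G$ has carrier $V=V^F\sd V^G$. It has one edge for each alternating word $u$ of $(F,G)$, with weight $\omega_u$, realiser $\phi_u$ and source $S_u\cap V\cap\phi_u^{-1}(V)$.
\end{definition}

This is the execution of \cite{goig}, except that we keep the edges with null source. It is commutative. Its arrows are the alternating paths with both ends in $V$, so it is compatible with $\approx$ by Lemma~\ref{match}.

Now take an alternating word $u$ of $(F,G,H)$ and bracket each maximal block of letters from $F$ and $G$. Each block is an edge of $F\plug G$, so we obtain an alternating word $u'$ of $(F\plug G,H)$. The map $u\mapsto u'$ is a bijection, whose inverse erases the brackets. It preserves weights and realisers.

\begin{lemma}[Bracketing]\label{bracket}
Suppose $V^F\cap V^G\cap V^H$ is null, and let $W=V^F\sd V^G\sd V^H$. Up to negligible sets:
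\begin{enumerate}[noitemsep,label=(\roman*)]
\item $S_{u'}\cap W\cap\phi_u^{-1}(W)=S_u\cap W\cap\phi_u^{-1}(W)$;
\item $\Fix(u')=\Fix(u)$ if $u$ begins with a letter of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
A point $x$ lies in $S_{u'}$ exactly when $(x,u)$ is a path in which every block has both ends in $V^F\sd V^G$. This gives the inclusions from left to right.

Conversely, take $x$ in the right-hand set. By Lemma~\ref{avoid} we may assume that $(x,u)$ meets no point of all three carriers. Let $y$ be an end of a block, so that $y\in V^F\cup V^G$. If $y$ is also an end of an arrow of $H$, then $y\in V^H$, and therefore $y\in V^F\sd V^G$. In (ii) this is always so, because the path ends at the source of its first arrow. In (i), $y$ may instead be an end of the whole path. Then $y\in W$, so $y$ lies in exactly one carrier, and again $y\in V^F\sd V^G$.
\end{proof}

\begin{theorem}[Associativity]\label{assoc}
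If $V^F\cap V^G\cap V^H$ is null, then $(F\plug G)\plug H$ and $F\plug(G\plug H)$ are equal almost everywhere.
\end{theorem}
\begin{proof}
By Lemma~\ref{bracket}(i), $(F\plug G)\plug H$ has one edge for each alternating word $u$ of $(F,G,H)$, with weight $\omega_u$, realiser $\phi_u$ and, up to a null set, source $S_u\cap W\cap\phi_u^{-1}(W)$. This description is symmetric in $F,G,H$.
\end{proof}

\section{Loops and the Trefoil Property}\label{circuits}

\subsection{Admissible Measures}

\begin{definition}
Let $\nu$ be a measure on a $\sigma$-algebra containing $\mathcal B$ and the fixed-point sets of the elements of $\mic$. It is \emph{admissible} if it vanishes on $\lambda$-null sets, and if $\nu(A)=\nu(B)$ whenever two elements of $\mic$ restrict to mutually inverse bijections between $\nu$-measurable sets $A$ and $B$.
\end{definition}

\begin{example}\label{always}
On the $\sigma$-algebra of all subsets of $X$, let $\lambda_\infty$ be $0$ on negligible sets and $\infty$ on the others. This measure is admissible for \emph{every} microcosm. Indeed, if $g\in\mic$ maps $A$ to a negligible set $B$, then $A\subseteq g^{-1}(B)$ is negligible.
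\end{example}

\begin{example}\label{trefoilspace}
The \emph{trefoil spaces} of \cite{goig} are the second-countable Hausdorff spaces with a Radon measure on their Borel sets. There the set $\{x\mid g(x)\neq h(x)\}$ is Borel: it is the union of the sets $g^{-1}(U)\cap h^{-1}(U')$ over disjoint basic open sets $U,U'$. So fixed-point sets are Borel, and Remark~\ref{common} applies. If $\mic$ preserves $\lambda$, then $\lambda$ is admissible, since $\lambda(A)\leq\lambda(g^{-1}(B))=\lambda(B)$ and symmetrically. The counting measure on a countable set is admissible for every microcosm.
\end{example}

\subsection{Measurement}

Fix a tracial map $m$ and an admissible measure $\nu$, with the convention $0\cdot\infty=0$. A \emph{loop} is a path $(x,u)$ with $u$ cyclic and $\phi_u(x)=x$. It is \emph{prime} if it is not a repetition of a shorter loop. The base points of the prime loops with word $u$ form the $\nu$-measurable set
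\[
L_u=\Fix(u)\setminus\bigcup_{u=v^k,\ k\geq2}\Fix(v).
\]

\begin{definition}[Measurement]
Put $c(u)=m(\omega_u)\,\nu(L_u)$. For a finite list of graphings we define
\begin{equation}\label{measurement}
\meas{F_1,\dots,F_k}=\sum_{u\text{ cyclic}}\frac{c(u)}{|u|}
=\int_X\ \sum_{u\,:\,x\in L_u}\frac{m(\omega_u)}{|u|}\ d\nu(x).
\end{equation}
\end{definition}

The two expressions agree by monotone convergence, and they do not depend on the order of the list. Invariance under refinement is read off the second one.

\begin{proposition}\label{invariance}
If $F\approx F'$, then $\meas{F,G}=\meas{F',G}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{match}, the two integrands agree outside a null set.
\end{proof}

The trefoil property is read off the first one. Execution changes the length of a word, so we begin by removing lengths from the formula.

\begin{lemma}[Change of base point]\label{rotation}
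Let $H$ be a member of the list, and let $|u|_H$ be the number of letters of $H$ in $u$. Summing over cyclic words,
\[
\sum_{|u|_H>0}\frac{c(u)}{|u|}=\sum_{u\text{ begins in }H}\frac{c(u)}{|u|_H}.
\]
\end{lemma}
\begin{proof}
Moving the base point of a prime loop along the loop gives a prime loop. So if $u=ev$ with $e$ a letter, $\phi_e$ and $\phi_v$ restrict to mutually inverse bijections between $L_{ev}$ and $L_{ve}$. Admissibility and traciality give $c(ev)=c(ve)$. Thus $c$ is constant on each class of words under rotation. In the class of $u$, the proportion of words beginning in $H$ is $|u|_H/|u|$. Each class therefore contributes equally to both sides.
\end{proof}

\begin{theorem}[Trefoil Property]\label{trefoil}
If $V^F\cap V^G\cap V^H$ is null, then
\[
\meas{F,G}+\meas{F\plug G,H}=\meas{G,H}+\meas{G\plug H,F}=\meas{H,F}+\meas{H\plug F,G}.
\]
\end{theorem}
\begin{proof}
By symmetry it suffices to show that the first sum is $\meas{F,G,H}$. The words of $(F,G,H)$ with no letter of $H$ contribute $\meas{F,G}$, and every cyclic word of $(F\plug G,H)$ has a letter of $H$. By Lemma~\ref{rotation}, it remains to compare the sums of $c(u)/|u|_H$ over the cyclic words beginning in $H$, for the lists $(F,G,H)$ and $(F\plug G,H)$.

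Bracketing is a bijection between these two sets of words, and it preserves weights and $|u|_H$. Both sets are closed under taking roots, and $(v^k)'=(v')^k$ when $v$ is cyclic and begins in $H$. Lemma~\ref{bracket}(ii) therefore gives $L_{u'}=L_u$ up to a negligible set. The two sums agree term by term.
\end{proof}

This proves the first item of Theorem~\ref{main}.

\section{The Models}\label{models}

\subsection{Projects and Conducts}

For $t\in[0,\infty]$, put $\chi(t)=t$ if $\varepsilon=0$, and $\chi(t)=1-e^{-t}$ if $\varepsilon=1$. In both cases $\chi(0)=0$, and $\chi(s+t)=\chi(s)+\chi(t)-\varepsilon\chi(s)\chi(t)$ whenever $\chi(s),\chi(t)$ are finite.

\begin{definition}[Projects]
A \emph{project} with carrier $V$ is a non-empty finite formal sum $\de a=\sum_i\alpha_i(a_i,A_i)$, where $\alpha_i\in\mathbb R$, $a_i\in[0,\infty]$, and $A_i$ is a graphing with carrier $V$, taken up to $\approx$. Terms may be reordered, but are not merged or dropped. Execution is the bilinear extension of
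\[
(a,A)\plug(b,B)=(a+b+\meas{A,B},\,A\plug B).
\]
The \emph{mass} of $\de a$ is $\mu(\de a)=\sum_i\alpha_i$. Its \emph{wager} is $w(\de a)=\sum_i\alpha_i\chi(a_i)$, which is declared to be $\infty$ if some $\chi(a_i)$ is. For projects with the same carrier we put $\sca{\de a,\de b}=w(\de a\plug\de b)$, and call them \emph{orthogonal} if $\sca{\de a,\de b}\notin\{0,\infty\}$.
\end{definition}

We write $\de 0_V$ for the project $(0,\emptyset)$ given by the edgeless graphing on $V$. For $\varepsilon=0$, the map $\de a\mapsto(w(\de a),\sum_i\alpha_iA_i)$ turns these definitions into those of \cite{goia,goig}. Every real wager can be reached by adding two edgeless terms with opposite coefficients.

Execution of projects is commutative. By Theorems~\ref{assoc} and~\ref{trefoil}, it is associative when no point lies in three of the carriers. This is all we need from the preceding sections, and we use it without further mention. Execution multiplies masses, and $w(\de a\plug\de 0_V)=w(\de a)$ for every $V$. Graphings with disjoint carriers have no loops between them, so projects with disjoint carriers and finite wagers satisfy
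\begin{equation}\label{wager}
w(\de a\plug\de b)=w(\de a)\mu(\de b)+\mu(\de a)w(\de b)-\varepsilon\,w(\de a)w(\de b).
\end{equation}

A \emph{conduct} is a set $\cond A$ of projects with a given carrier such that $\cond A=\cond A^{\perp\perp}$. Two elements of $\cond A$ are \emph{observationally equivalent}, written $\de a\cong\de b$, if $\sca{\de a,\de c}=\sca{\de b,\de c}$ for all $\de c\in\cond A^\perp$. The quotient is denoted by $\overline{\cond A}$.

\begin{lemma}\label{tests}
If $\de a,\de b\in E^\perp$ and $\sca{\de a,\de e}=\sca{\de b,\de e}$ for all $\de e\in E$, then $\de a\cong\de b$ in $E^\perp$.
\end{lemma}
\begin{proof}
For every real $t$ we have $(1-t)\de a+t\de b\in E^\perp$. So for $\de c\in E^{\perp\perp}$, the affine function $t\mapsto(1-t)\sca{\de a,\de c}+t\sca{\de b,\de c}$ never vanishes. It is therefore constant.
\end{proof}

For conducts $\cond A,\cond B$ with disjoint carriers $V,W$, extend $\plug$ to sets elementwise and define
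\begin{align*}
\cond A\otimes\cond B&=(\cond A\plug\cond B)^{\perp\perp}, &\cond 1&=\{\de 0_\emptyset\}^{\perp\perp},\\
\cond A\with\cond B&=\big((\cond A^\perp\plug\de 0_W)\cup(\cond B^\perp\plug\de 0_V)\big)^\perp, &\cond T_V&=\emptyset^\perp .
\end{align*}
Their De Morgan duals are $\parr$, $\bot$, $\oplus$ and $\cond 0_V$. Note that $\cond 0_V$ is empty, because $0\cdot\de 0_V$ is orthogonal to nothing. Finally, $\cond A\multimap\cond B$ is the set of projects $\de f$ with carrier $V\cup W$ such that $\de f\plug\cond A\subseteq\cond B$.

\begin{lemma}\label{generators}
Let $\cond A=E^{\perp\perp}$ and $\cond B$ have disjoint carriers.
\begin{enumerate}[noitemsep,label=(\roman*)]
\item $\cond A\multimap\cond B=\{\de f\mid\de f\plug E\subseteq\cond B\}=(E\plug\cond B^\perp)^\perp=(\cond A\otimes\cond B^\perp)^\perp$.
\item Each $\de f\in\cond A\multimap\cond B$ induces a map $\overline{\cond A}\to\overline{\cond B}$, by $\de a\mapsto\de f\plug\de a$.
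\item Two elements of $\cond A\multimap\cond B$ are equivalent if and only if their maps agree on $E$, and then their maps are equal.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\de b'\in\cond B^\perp$ we have $\sca{\de f\plug\de a,\de b'}=\sca{\de f,\de a\plug\de b'}=\sca{\de f\plug\de b',\de a}$. Hence the conditions $\de f\plug E\subseteq\cond B$, $\de f\in(E\plug\cond B^\perp)^\perp$ and $\de f\plug\cond B^\perp\subseteq E^\perp$ are equivalent. The last one is unchanged when $E$ is replaced by $\cond A$, which gives (i). The same equalities give (ii), since $\de f\plug\de b'\in\cond A^\perp$. For (iii), apply Lemma~\ref{tests} to $E\plug\cond B^\perp$, and note that $\cond A\plug\cond B^\perp\subseteq(\cond A\multimap\cond B)^\perp$.
\end{proof}

By (i), a closure taken inside a factor of a tensor product can be omitted. So $\cond A\otimes\cond 1=\cond A$, and every bracketing of $\cond A_1\otimes\dots\otimes\cond A_n$ is the bi-orthogonal of the set of \emph{pure tensors} $\de a_1\plug\dots\plug\de a_n$. By (ii), the class of a pure tensor depends only on the classes of its factors.

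\subsection{Multiplicatives}

To speak of maps from a conduct to itself we need disjoint copies of carriers. As in \cite{goia,goig}, we obtain them by adding an index. We work in $X\times\mathbb N$, identifying $X$ with $X\times\{0\}$, and only use carriers involving finitely many indices. The realisers are the maps $g\times\tau$, with $g\in\mic$ and $\tau$ a permutation of $\mathbb N$. The measures $\lambda$ and $\nu$ are summed over the indices. Index by index, one sees that this is again a microcosm with an admissible measure. Up to refinement, its graphings are graphings in $\mic$ whose edges also record a source index and a target index.

Permutations $\tau$ act on graphings, projects and conducts, and commute with all our constructions. We call $\tau\cond A$ a \emph{copy} of $\cond A$. If $\tau V$ is disjoint from $V$, the \emph{fax} is the project $\de{Fax}=(0,\Phi)$, where $\Phi$ has carrier $V\cup\tau V$ and two edges of weight $1$: the map $\mathrm{id}\times\tau$ on $V$, and its inverse on $\tau V$. For $\de a$ with carrier $V$,
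\begin{equation}\label{fax}
\de{Fax}\plug\de a=\tau\de a .
\end{equation}
Indeed there are no loops, and an alternating path from $\tau V$ to $\tau V$ must enter $V$, follow one arrow of $\de a$, and come back.

\begin{definition}[Morphisms]
A \emph{morphism} $\cond A\to\cond B$ is a map $\overline{\cond A}\to\overline{\cond B}$ of the form $\de a\mapsto\de f\plug\tau\de a$, where $\tau\cond A$ and $\cond B$ have disjoint carriers and $\de f\in\tau\cond A\multimap\cond B$. We say that $\de f$ \emph{realises} it.
\end{definition}

By \eqref{fax}, executing $\de f$ with a fax moves its input to any copy disjoint from both carriers. Any two choices of $\tau$ can be compared with such a third copy, so the set of morphisms does not depend on $\tau$. Also by \eqref{fax}, the maps $\de a\mapsto\tau\de a$ and their inverses are morphisms. We may therefore assume that the conducts under discussion have pairwise disjoint carriers. Connectives are applied to arbitrary conducts by first choosing disjoint copies.

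\begin{theorem}\label{star}
Conducts and their morphisms form a $\ast$-autonomous category.
\end{theorem}
\begin{proof}
Faxes realise identities. If $\de f\in\cond A\multimap\cond B$ and $\de g\in\cond B\multimap\cond C$, then $\de g\plug\de f$ realises the composite map. So we have a category of sets and maps. By Lemma~\ref{generators}(iii), the morphisms $\cond A\to\cond B$ are the classes of $\cond A\multimap\cond B$, and a morphism out of a tensor product is determined by its values on pure tensors.

For $\de f\in\cond A\multimap\cond A'$ and $\de g\in\cond B\multimap\cond B'$ we have $(\de f\plug\de g)\plug(\de a\plug\de b)=(\de f\plug\de a)\plug(\de g\plug\de b)$. By Lemma~\ref{generators}(i), $\de f\plug\de g$ realises a morphism $\cond A\otimes\cond B\to\cond A'\otimes\cond B'$, which acts factor by factor on pure tensors. Up to copies, the associativity, symmetry and unit isomorphisms are identities of conducts. On pure tensors they rebracket the factors, swap them, or delete $\de 0_\emptyset$. The equations for functoriality, naturality and coherence thus hold on pure tensors, and hence hold.

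By Lemma~\ref{generators}(i),
\[
(\cond A\otimes\cond B)\multimap\cond C=(\cond A\otimes\cond B\otimes\cond C^\perp)^\perp=\cond A\multimap(\cond B\multimap\cond C).
\]
The resulting bijection between morphisms is the currying of maps, so it is natural and the category is closed. Finally $\cond A\multimap\bot=\cond A^\perp$. Since execution is commutative, the canonical morphism from $\cond A$ to $(\cond A\multimap\bot)\multimap\bot=\cond A$ is the identity. So $\bot$ is dualising.
\end{proof}

\subsection{Additives}

A set of projects with carrier $V$ is \emph{stable} if it is closed under $\de a\mapsto\de a+t\de 0_V$ for all real $t$. It is \emph{wager-free} if $w$ vanishes on it. A \emph{behaviour} is a conduct $\cond A$ such that $\cond A$ and $\cond A^\perp$ are stable. It is \emph{proper} if both are non-empty.

When $\sca{\de a,\de b}$ is finite, so is $w(\de b)$, and $\sca{\de a+t\de 0_V,\de b}=\sca{\de a,\de b}+t\,w(\de b)$. This has two consequences:
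\begin{enumerate}[noitemsep,label=(S\arabic*)]
\item if $E$ is wager-free, then $E^\perp$ is stable;
\item if $E$ is stable and non-empty, then $E^\perp$ is wager-free.
\end{enumerate}
The behaviours are therefore $\cond 0_V$, $\cond T_V$, and the conducts $\cond A$ such that $\cond A$ and $\cond A^\perp$ are non-empty and wager-free.

Let $\cond A,\cond B$ be behaviours with disjoint carriers $V,W$. By definition, $\de d\in\cond A\with\cond B$ if and only if its \emph{projections} $\de d\plug\de 0_W$ and $\de d\plug\de 0_V$ lie in $\cond A$ and $\cond B$ respectively.

\begin{proposition}\label{closure}
Behaviours are closed under negation, $\otimes$ and $\with$, hence under $\parr$, $\multimap$ and $\oplus$.
\end{proposition}
\begin{proof}
Negation is clear. Let $\cond D$ be $\cond A\otimes\cond B$ or $\cond A\with\cond B$. We may assume that $\cond D$ and $\cond D^\perp$ are non-empty, and must show that they are wager-free. In both cases $\cond A$ and $\cond B$ are non-empty.

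Let $\cond D=\cond A\otimes\cond B$ and $\de f\in\cond D^\perp$. Since $\de f\plug\cond A\subseteq\cond B^\perp$ and $\de f\plug\cond B\subseteq\cond A^\perp$, both behaviours are proper. By \eqref{wager}, $\cond A\plug\cond B$ is wager-free, so $\cond D$ is wager-free by (S1) and (S2). For $\de a\in\cond A$, both $\de f\plug\de a$ and $\de f\plug(\de a+\de 0_V)$ lie in $\cond B^\perp$ and so have wager $0$. Their wagers differ by $w(\de f)$, which must be $0$.

Let $\cond D=\cond A\with\cond B$. By (S2), the set whose orthogonal defines $\cond D$ is wager-free, so $\cond D^\perp$ is wager-free by (S1) and (S2). Since $\cond D^\perp$ is non-empty, so is $\cond A^\perp$ or $\cond B^\perp$, say $\cond A^\perp$. Then $\cond A$ is wager-free, and $w(\de d)=w(\de d\plug\de 0_W)=0$ for all $\de d\in\cond D$.
\end{proof}

\begin{theorem}\label{products}
The behaviour $\cond A\with\cond B$ is a product of $\cond A$ and $\cond B$, and $\cond T_V$ is terminal. Dually, $\cond A\oplus\cond B$ is a coproduct and $\cond 0_V$ is initial.
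\end{theorem}
\begin{proof}
The set $\overline{\cond T}_V$ has one element, and any project with the right carrier realises the map into it. The first projection is realised by $\de{Fax}\plug\de 0_W$, and the second likewise. By Lemma~\ref{tests}, the class of an element of $\cond A\with\cond B$ is determined by the classes of its projections. So pairings are unique.

For existence, let $\de f\in\cond C\multimap\cond A$ and $\de g\in\cond C\multimap\cond B$. If $\cond B=\cond T_W$, then $\de f\plug\de 0_W$ realises the pairing, and the case $\cond A=\cond T_V$ is symmetric. Otherwise put
\[
\de h=\de f\plug\de 0_W+\de g\plug\de 0_V .
\]
Given $\de c\in\cond C$, let $\de a=\de f\plug\de c$ and $\de b=\de g\plug\de c$. These lie in $\cond A$ and $\cond B$, which are therefore proper. For $\de a'\in\cond A^\perp$, equation \eqref{wager} gives
\[
\sca{(\de h\plug\de c)\plug\de 0_W,\ \de a'}=\sca{\de a,\de a'}+w(\de b\plug\de a')=\sca{\de a,\de a'} .
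\]
So the first projection of $\de h\plug\de c$ lies in $\cond A$ and is equivalent to $\de a$. In the same way the second is equivalent to $\de b$. Thus $\de h$ realises the pairing.
\end{proof}

This proves the second item of Theorem~\ref{main}. The realisers above give the interpretation of proofs as projects. An axiom is a fax, the cut and tensor rules are executions, a $\oplus$ rule is $\de a\mapsto\de a\plug\de 0_W$, and the $\with$ rule is the pairing. As in any $\ast$-autonomous category with products \cite{seely}, a proof and its normal form denote the same morphism, so their projects are observationally equivalent.

\subsection{Non-Degeneracy}

\begin{proposition}\label{nondeg}
Suppose that $\chi(m(\omega)\nu(V))\notin\{0,\infty\}$ for some $\omega\in\Omega$ and $V\in\mathcal B$. Then proper behaviours exist. Any two of them with disjoint carriers satisfy $\cond A\oplus\cond B\not\subseteq\cond A\with\cond B$ and $\cond A\otimes\cond B\not\subseteq\cond A\parr\cond B$. Mix and weakening fail: there is no morphism to $\cond 1$ from $\bot$ or from a proper behaviour.
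\end{proposition}
\begin{proof}
Let $F$ and $G$ each have one edge, the identity on $V$, with weights $\omega$ and $1$. Then $\meas{F,G}=m(\omega)\nu(V)$, so $(0,F)$ and $(0,G)$ are orthogonal. The least stable set $E$ containing $(0,G)$ is wager-free. By (S1) and (S2), $E^\perp$ is a behaviour. It is proper because it contains $(0,F)$.

Now let $\cond A,\cond B$ be proper, with disjoint carriers, and let $W$ be the carrier of $\cond B$. Pick $\de a,\de a',\de b,\de b'$ in $\cond A,\cond A^\perp,\cond B,\cond B^\perp$. The project $\de a\plug\de 0_W$ lies in $\cond A\oplus\cond B$. It does not lie in $\cond A\with\cond B$, because $w(\de a\plug\de b')=0$.

Put $\de s=\de a\plug\de a'$ and $\de t=\de b\plug\de b'$. By stability we can prescribe the masses of the four projects without changing $w(\de s)$ or $w(\de t)$. Choose them so that $\mu(\de s)=0$ and $\mu(\de t)=\varepsilon w(\de t)$. Then \eqref{wager} gives $\sca{\de a\plug\de b,\de a'\plug\de b'}=w(\de s\plug\de t)=0$, so $\de a\plug\de b\notin\cond A\parr\cond B$.

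Finally, $\bot=\{\de t\mid w(\de t)\neq0,\infty\}$ is stable and non-empty, so it contains some $\de t$ with $\mu(\de t)=\varepsilon w(\de t)$. By \eqref{wager} again, $\cond 1$ contains no project of mass $0$. But $\bot$ and all proper behaviours contain one, and execution multiplies masses.
\end{proof}

If $\lambda\neq0$, the hypothesis holds for $\nu=\lambda_\infty$, $m=1$ and $\varepsilon=1$, whatever $\Omega$ and $\mic$ are. Together with Example~\ref{always}, this completes the proof of Theorem~\ref{main}.

\section{The Original Measurement and the Real Line}\label{line}

This section compares \eqref{measurement} with \cite{goig}; it is not needed for Theorem~\ref{main}. Let $X$ be a trefoil space, and write $\meas{F,G}_\lambda$ for \eqref{measurement} computed with $\lambda$, admissible or not.

Each cyclic word is uniquely a power $\pi^k$ of a cyclic word $\pi$ that is not a proper power. The set $L_{\pi^k}$ consists of the points of least period $k$ for the partial map $\phi_\pi|_{S_\pi}$. Writing $P_\pi$ for the set of periodic points and $\rho(x)$ for the least period, we get
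\[
\meas{F,G}_\lambda=\sum_\pi\frac1{|\pi|}\int_{P_\pi}\frac{m(\omega_\pi^{\rho(x)})}{\rho(x)}\,d\lambda(x).
\]
The $|\pi|$ rotations of $\pi$ form what \cite{goig} calls a $1$-circuit. Each $1$-circuit thus receives the average of the integrals over its rotations. For injective realisers, this average is the quantity $\bar q_m(\pi)$ of \cite[Section 5.3]{goig}, where it is written with push-forward measures. When $\lambda$ is admissible the integrals are all equal, and we recover the formula given there for measure-preserving microcosms. For the counting measure we recover the measurement of \cite{goia}, applied to the unfoldings.

\begin{proposition}\label{necessary}
The measurement $\meas{\cdot,\cdot}_\lambda$ has the trefoil property if and only if $\lambda$ is admissible or $m$ takes its values in $\{0,\infty\}$. In both cases it belongs to the family \eqref{measurement}.
\end{proposition}
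\begin{proof}
If $m$ takes its values in $\{0,\infty\}$, then $\lambda$ and $\lambda_\infty$ give the same sum. So both conditions are sufficient, by Theorem~\ref{trefoil}.

Conversely, assume the trefoil property and $0<m(\omega)<\infty$. Let $g,h\in\mic$ restrict to mutually inverse bijections between Borel sets $A$ and $B$. Suppose first that these are disjoint. Let $F$ be the identity on $A$ with weight $\omega$, and $H$ the identity on $B$ with weight $1$. Let $G$ have carrier $A\cup B$ and the two edges $g|_A$ and $h|_B$, of weight $1$. Neither $(G,H)$ nor $(H,F)$ has a loop, and $G\plug H$ is equivalent to the identity on $A$. The prime loops of $(H\plug F,G)$ come from the four rotations of one word, two based in $A$ and two in $B$. Hence
\[
\meas{G\plug H,F}_\lambda=m(\omega)\lambda(A),\qquad
\meas{H\plug F,G}_\lambda=m(\omega)\,\frac{\lambda(A)+\lambda(B)}2 .
\]
The trefoil property equates these. Exchanging $A$ and $B$, we obtain $\lambda(A)=\lambda(B)$.

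In general, the decomposition in Example~\ref{trefoilspace} splits $A$ into its $g$-fixed points and countably many Borel sets, each disjoint from its image under $g$. Summing over the pieces gives $\lambda(A)=\lambda(B)$.
\end{proof}

\begin{example}
On the real line with the invertible affine maps, take $A=[1,2)$, $B=[2,4)$ and $g(x)=2x$. The two values above are $m(\omega)$ and $\frac32m(\omega)$. The trefoil property claimed for $\bar q_m$ in \cite{goig} therefore fails here whenever $0<m(\omega)<\infty$. The proof given there treats the value of a cycle as a function of its weight and realiser. The average also depends on how the cycle is divided into edges, and execution changes this.
\end{example}

For this microcosm, admissibility forces $\nu([1,2))=\nu([2,4))=2\nu([1,2))$, so $\nu([1,2))$ is $0$ or $\infty$. This is the reason for the parameter $\varepsilon$. With $\varepsilon=0$ and a measurement valued in $\{0,\infty\}$, no two wager-free projects are orthogonal, and every behaviour is some $\cond 0_V$ or $\cond T_V$. With $\varepsilon=1$, an infinite measurement contributes the finite amount $\chi(\infty)=1$, and Proposition~\ref{nondeg} applies.

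\section{Perspectives}

The hypothesis of admissibility enters at one place, Lemma~\ref{rotation}. Finding finer measurements of the form \eqref{measurement} for a given microcosm is thus a question about its invariant measures. Second-order quantification and exponentials lie outside Theorem~\ref{main} and have not been treated here. The interpretation of quantifiers in \cite[Section 6]{goig} uses the affine microcosm, so it would be natural to revisit it with $\varepsilon=1$.

\end{document}
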